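# Contextuality of Atlas geometries in infinite families: dessins d'enfants, coset trees and quantum commutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planat and Zainuddin observed by computer that geometries stabilized by dessins d'enfants of small simple groups have a contextuality parameter $\kappa$ near $1$. We prove this for infinite families, with rates. For a simple group $P$ of Lie type of bounded rank, almost every generating pair gives $\kappa\ge1-O(|P|^{-c})$, simultaneously for all primitive representations, all invariant graphs and all choices of shortest coset representatives. We also treat alternating groups acting on subsets and classical polar spaces of growing dimension. In particular, $\kappa\to1$ for the commutation geometry of $\nu\ge2$ qudits of prime dimension $p$ whenever $p^\nu\to\infty$. Two examples show that some hypothesis on the generators and on the representatives is necessary.

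## 1. Introduction

The commutation of generalized Pauli observables is described by finite geometries, and many of these come from two-generator permutation groups, that is, from dessins d'enfants. Planat [2] labelled the points of such a geometry by coset representatives and measured how often collinear labels fail to commute. Planat and Zainuddin [1] computed this proportion $\kappa$ for small representations of the Atlas groups. They found values between $0.666$ and $0.997$, and their main conclusion is that $\kappa$ is always near its maximum. Further examples appear in [3]. To our knowledge, no lower bound tending to $1$ has been proved for an infinite family. (The contextuality *degree* of Pauli configurations, studied recently in [4], is a different quantity.)

The table lists our results. Each holds for a proportion of generating pairs that tends to $1$.

| Group | Representation | Labels | $1-\kappa$ |
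|---|---|---|---|
| $A_m$ | subsets of fixed size | shortest words | $O(\log m/m)$ |
| Lie type, bounded rank | all primitive ones; all transitive ones outside the linear class | shortest words | $O(\lvert P\rvert^{-c})$ |
| Symplectic, unitary, orthogonal; $q$ fixed, dimension $N$ | any orbit of points | any Schreier transversal | $O(N^{-1/2})$ |
| $S_N(q)$, $q$ odd, $N\to\infty$ | polar space $W_{N-1}(q)$ | any Schreier transversal | $o(1)$, uniformly in $q$ |

The difficulty is that the labels fill only a small part of the group and depend on the generators in an intricate way. Our main tool, Proposition 3, shows that a tree of shortest paths nevertheless avoids every algebraic condition of bounded complexity. It adapts the escape from subvarieties of Eskin, Mozes and Oh [7] to densities in a tree. We combine it with theorems of Breuillard, Green, Guralnick and Tao [5] and of Larsen and Pink [6].

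Sec. 2 gives the definitions, the facts about coset trees and the two examples. Sec. 3 goes through the classes of simple groups.

## 2. Group concepts for the contextuality parameter

### 2.1. Dessins, labellings and geometries

Let $P=\langle a,b\rangle$ act transitively on the right on the set $\Omega$ of the $n>1$ edges of a dessin. Fix a root $\omega\in\Omega$, with stabilizer $H$. The *Schreier graph* joins each $\alpha\in\Omega$ to its images under $a^{\pm1},b^{\pm1}$.

A *Schreier labelling* is a family of reduced words $\tau_\alpha$ in the free group $F_2$, closed under taking prefixes, with $\omega^{\tau_\alpha}=\alpha$. It amounts to a spanning tree of the Schreier graph. The *label* of $\alpha$ is $t_\alpha=\tau_\alpha(a,b)\in P$. The labelling is *geodesic* if each $\tau_\alpha$ is as short as possible. A standardized Todd–Coxeter table gives a geodesic labelling.

Let $\Gamma$ be a $P$-invariant graph on $\Omega$ with at least one edge, such as the collinearity graph of a stabilized geometry. As in [1], $\kappa$ is the proportion of edges $\{\alpha,\beta\}$ with $t_\alpha t_\beta\ne t_\beta t_\alpha$. We test commutation in $P$. Testing it in $F_2$, or in an intermediate group, can only increase $\kappa$. The edges through $\omega$ show that $1-\kappa\ge2/n$.

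Random pairs $(a,b)$ are uniform in $P\times P$. They generate a simple group $P$ with probability tending to $1$ [11]. The *density* of $Z\subseteq\Omega$ is $|Z|/n$.

For a subgroup $M$ and an element $g$ of a group, put
$$\mathcal C(M,g)=\{x:\ x\text{ commutes with some }y\in Mg,\ y\ne1\}.$$

**Lemma 1.** *The number $1-\kappa$ is at most the maximum, over $g\in P$, of the density of $\{\alpha:t_\alpha\in\mathcal C(H,g)\}$.*

*Proof.* Each ordered edge is uniquely of the form $(\alpha,\beta)$ with $\beta=\gamma^{t_\alpha}$ and $\gamma$ a neighbour of $\omega$. The element $y=t_\beta t_\alpha^{-1}$ is nontrivial and lies in $Ht_\gamma$. If $t_\beta$ commutes with $t_\alpha$, so does $y$. Now average over $\gamma$. ∎

### 2.2. Two properties of coset trees

**Lemma 2.** *Take any Schreier labelling, and let $0<\delta\le1$ and $n>2/\delta+2$.*

*(i) A set of density at least $\delta$ contains points $\beta\ne\beta'$ such that $\tau_\beta^{-1}\tau_{\beta'}$ has length at most $2\lceil1/\delta\rceil$.*

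*(ii) Let a relation hold for at least $\delta n^2$ pairs $(\alpha,\beta)$, and put $\ell=2\lceil2/\delta\rceil$. There are a word $w\ne1$ of length at most $\ell$ and at least $\delta n/(4\cdot3^\ell)$ points $\alpha$, each related to two points $\beta,\beta'$ with $\tau_\beta^{-1}\tau_{\beta'}=w$.*

*Proof.* (i) A ball of radius $j=\lceil1/\delta\rceil$ in the tree has at least $j+1$ points. So two of the balls centred in the set meet.

(ii) At least $\delta n/2$ points $\alpha$ are each related to a set of density at least $\delta/2$. Apply (i) to these sets. There are fewer than $2\cdot3^\ell$ possible words. ∎

Geodesic trees satisfy much more under two conditions, with parameters $0<\eta\le1$, $A\ge1$ and $L\le\log_2n$.

- **(E)** Each $X\subseteq\Omega$ with $|X|\le n/2$ has at least $\eta|X|$ neighbours outside $X$ in the Schreier graph.
- **(N)** For $1\le\ell\le L$, each proper subgroup of $P$ contains at most $A\ell$ elements of word length at most $\ell$.

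The *complexity* of a function $f$ from $P$ to a field is the dimension of the span of its right translates $f^u:x\mapsto f(xu)$.

**Proposition 3.** *Assume (E) and (N), and take a geodesic labelling. If $f\ne0$ has complexity at most $D$, then $\{\alpha:f(t_\alpha)=0\}$ has density at most $Ce^{-cL}$. Here $c,C>0$ depend only on $\eta,A,D$.*

*Proof. Step 1: cutting the tree into clusters.* Let $K\ge1$ be an integer with $4K\le L$, and put $\rho=(1+\eta)^{-K}$. Note that $\rho n\ge1$. Let $d$ be the least radius for which the ball around $\omega$ has more than $n/2$ points. Apply (E) to the balls and to their complements. At most $\rho n$ points have distance at most $d-K$ from $\omega$, and at most $\rho n$ have distance greater than $d+K$.

Since the labelling is geodesic, distance from $\omega$ is depth in the tree. Put $d_0=\max(d-K,0)$, and group the points of depth between $d_0$ and $d+K$ by their ancestor at depth $d_0$. This gives at most $\rho n$ clusters, which cover all but $2\rho n$ points. Within a cluster, $t_\alpha^{-1}t_\beta$ has length at most $4K$.

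*Step 2: leaving a subgroup.* Let $Z$ have density $\delta>0$ and let $Q<P$ be a proper subgroup. Take $K=\lceil C_1\log(2/\delta)\rceil$, with $C_1=C_1(\eta,A)$ so large that $(4AK+2)\rho\le\delta/2$. Suppose that $4K\le L$.

Then at least $\delta n/2$ points $\alpha\in Z$ lie in clusters containing more than $4AK$ points of $Z$. For each such $\alpha$, condition (N) gives $\beta\in Z$ in the same cluster with $t_\alpha^{-1}t_\beta\notin Q$. There are at most $5^{4K}$ possible quotients. Hence there are $u\notin Q$ and $Z'\subseteq Z$ such that $t_\alpha u$ labels a point of $Z$ for every $\alpha\in Z'$, and the density $\delta'$ of $Z'$ satisfies
$$\log(2/\delta')\le C_2\log(2/\delta),\qquad C_2=C_2(\eta,A)\ge1.$$

*Step 3: iteration.* Let $\mathcal F$ be a nonzero space of functions, all vanishing on the labels of a nonempty set $Z$. A translation-invariant space that vanishes at one point is zero. So the stabilizer $Q$ of $\mathcal F$ under right translation is proper. With $u$ and $Z'$ from Step 2, the strictly larger space $\mathcal F+\mathcal F^u$ vanishes on the labels of $Z'$.

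Start with the line spanned by $f$, and let $\delta_1>0$ be the density in the statement. All the spaces obtained lie in the span of the translates of $f$, so the step cannot be performed $D$ times. Therefore $4\lceil C_1C_2^D\log(2/\delta_1)\rceil>L$, which gives the bound. ∎

### 2.3. Two examples

#### Symplectic: the labels must be constrained

Let $P=S_N(q)$ act on the points of $W_{N-1}(q)$, with alternating form $B$, and let $v_0$ span $\omega$. For a point $\alpha\not\perp\omega$, choose $v_\alpha\in\alpha$ with $B(v_0,v_\alpha)=1$ and put $d_\alpha=v_\alpha-v_0$. The transvection $v\mapsto v+B(v,d_\alpha)d_\alpha$ sends $\omega$ to $\alpha$.

Since $B(d_\alpha,d_\beta)=B(v_\alpha,v_\beta)$, collinear points receive commuting transvections. The remaining points have density at most $1/q$. So, if arbitrary coset representatives are allowed, one can have $\kappa\le2/q$.

#### Alternating: the generators must be constrained

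Let $s\ge4$ be even and $m=3s+1$. Take letters $x_i,z_i$ ($i$ mod $s$) and $y_i$ ($i$ mod $s+1$). Let $a$ add $1$ to every index, and let $b=(x_0,y_0,z_0)$. Both permutations are even. The conjugates of $b$ by powers of $a$ are all the cycles $(x_i,y_j,z_i)$, so $\langle a,b\rangle=A_m$. Let this group act on the triangular graph $T(m)$, with root $\{x_0,y_0\}$.

Define a phase in $\mathbb R/\mathbb Z$ by $\varphi(x_i)=\varphi(z_i)=i/s$ and $\varphi(y_i)=i/(s+1)$. For a pair of letters, let $h$ be the distance between their phases. Then $b$ preserves $h$, and $a^{\pm1}$ changes it by at most $1/(s(s+1))$. For $|i|<s(s+1)/2$ we have $h(\omega^{a^i})=|i|/(s(s+1))$. So $a^i$ is the unique shortest word leading to $\omega^{a^i}$.

All but one of the pairs $\{x_i,y_j\}$ are thus labelled by powers of $a$. They span $(1+o(1))s^3$ of the $(27/2+o(1))s^3$ edges of $T(m)$. Hence **every geodesic labelling has $\kappa\le25/27+o(1)$**, although the group is simple and the geometry is one of those in [1].

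## 3. Classes of simple groups and their contextuality

### 3.1. Alternating

**Theorem 4.** *Fix $j$, and let $A_m$ act on the $j$-subsets. With probability tending to $1$, every invariant graph and every geodesic labelling satisfy $1-\kappa=O_j(\log m/m)$.*

*Proof.* For two random permutations, with probability tending to $1$, the Schreier graph on $j$-tuples has diameter $\Delta=O_j(\log m)$ [12], and the shortest relation has length at least $cm^{1/3}$ [13]. Conditioning both permutations to be even multiplies the failure probability by at most $4$.

Since $4\Delta<cm^{1/3}$, two labels commute only if their words commute in $F_2$. A nontrivial word commutes with at most $2\Delta+1$ words of length at most $\Delta$. For large $m$, every invariant graph has valency at least $m-j$. Thus $1-\kappa\le1/n+(2\Delta+1)/(m-j)$. ∎

### 3.2. Classical and exceptional groups of bounded rank

Here rank means the rank of the ambient algebraic group. Twisted groups, including the Suzuki and Ree groups, are allowed.

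Call a proper subgroup $H<P$ *admissible* unless $P=L_d(q)$ and $H$ is properly contained in the stabilizer of a point or of a hyperplane. Every maximal subgroup is admissible, and outside the linear class so is every proper subgroup.

**Theorem 5.** *For each $r$ there are $c,C>0$ with the following property. Let $P$ be a finite simple group of Lie type of rank at most $r$. With probability at least $1-C|P|^{-c}$, a random pair generates $P$ and gives*
$$\kappa\ge1-C|P|^{-c}$$
*for every admissible $H$, every invariant graph on the cosets of $H$, and every geodesic labelling.*

Since $1-\kappa\ge2/|P|$, the bound is optimal up to the value of the exponent.

#### Centralizers and cosets

Let $G$ be a simple adjoint algebraic group of rank $r$ over an algebraically closed field, with maximal torus $S$. Then $G$ is simple as an abstract group. We use two standard facts.

- The elements whose centralizer is a maximal torus, called *strongly regular*, form a dense open set [14].
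- A torus acting faithfully on an irreducible variety acts freely on a dense open subset. In particular, this applies to $S$ acting on $M\backslash G$, for any proper closed subgroup $M$.

**Lemma 6.** *Let $M<G$ be a proper closed subgroup.*

*(i) If $\operatorname{codim}M>r$, then $\mathcal C(M,g)$ is not Zariski dense, for any $g\in G$.*

*(ii) Otherwise $G=\mathrm{PGL}_{r+1}$ and $M$ is the stabilizer of a point or of a hyperplane.*

*Proof.* (i) The set $\mathcal C(M,g)$ is constructible. If it is dense, it contains an open set of strongly regular elements. So, for all $z$ in a dense open subset of $G$, there are $1\ne s\in S$ and $m\in M$ with $zsz^{-1}=mg$.

Since $\dim M\backslash G>\dim S$, Rosenlicht's theorem gives a nonconstant rational function $\phi$ on $G$ that is invariant under $M$ on the left and under $S$ on the right. For generic $z$,
$$\phi(gz)=\phi(mgz)=\phi(zs)=\phi(z).$$
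The stabilizer $M_1$ of $\phi$ under left translation is therefore a proper closed subgroup containing $M$ and $g$. But then $M_1zs=M_1z$, so $S$ does not act freely on any open subset of $M_1\backslash G$. This is a contradiction.

(ii) By the Borel–Tits theorem, $M^\circ$ lies in a proper connected subgroup $R$ that is reductive or maximal parabolic. As $\operatorname{codim}R\le r$, the torus $S$ has an open orbit on $R\backslash G$.

If $R$ is reductive, this variety is affine and carries a nonconstant $S$-eigenfunction. The product of its Weyl translates is $S$-invariant, hence a nonzero constant. This is impossible because $G$ has no nonconstant units.

So $R$ is parabolic, and its codimension is the number of positive roots involving a given simple root. The paths from that node in the Dynkin diagram give $r$ such roots. The highest root is a further one, unless the node is an end of a diagram of type $A_r$. In that case $\operatorname{codim}R=r$, and $M=R$. ∎

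We now pass to finite groups. We need the following form of [6, Theorem 0.5]. The split adjoint group scheme of each simple type has a representation with this property: if a finite subgroup $H$ has the same invariant subspaces as $G$, then $(G^\sigma)'\le H\le G^\sigma$ for some Frobenius map $\sigma$.

**Proposition 7.** *There is $D=D(r)$ such that the following holds for all sufficiently large $P$ of rank at most $r$, all proper $H<P$ and all $g\in P$. Either $P=L_d(q)$ and $H$ fixes a point or a hyperplane, or some nonzero function on $P$ of complexity at most $D$ vanishes on $\mathcal C(H,g)$.*

*Proof.* Suppose that $(P_i,H_i,g_i)$ is a counterexample for $D=i$, with $|P_i|\to\infty$. We may fix the root system and write $P_i=(G(k_i)^{F_i})'$. Here $G$ is an adjoint matrix group, $k_i$ is the algebraic closure of a finite field, and $F_i$ is a Frobenius map.

Take ultraproducts $\mathbb K,P^*,H^*,g$ along a nonprincipal ultrafilter. A polynomial over $\mathbb K$ is represented by a sequence of polynomials of bounded degree, and these define functions of bounded complexity on the $P_i$. By the Schwartz–Zippel lemma for groups of Lie type [5], a polynomial of bounded degree that is nonzero on $G$ is nonzero on $P_i$ for large $i$. So $P^*$ is Zariski dense in $G(\mathbb K)$. Let $M$ be the Zariski closure of $H^*$.

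*Case 1: $\operatorname{codim}M>r$.* Lemma 6(i) gives a polynomial that vanishes on $\mathcal C(M,g)$ but not on $P^*$. By Łoś's theorem, for almost all $i$ it vanishes on $\mathcal C(H_i,g_i)$ but not on $P_i$. This is a contradiction.

*Case 2: $0<\operatorname{codim}M\le r$.* By Lemma 6(ii), $M$ is an ultraproduct of point or hyperplane stabilizers $M_i\supseteq H_i$. The ultraproduct of the $F_i(M_i)$ is a parabolic subgroup of the same dimension that contains $H^*$, so it equals $M$. Thus $M_i$ is $F_i$-stable for almost all $i$. This forces $P_i=L_{r+1}(q_i)$, with $H_i$ fixing a rational point or hyperplane. This is again a contradiction.

*Case 3: $M=G$.* In any fixed representation, $H_i$ and $G(k_i)$ have the same invariant subspaces for almost all $i$. So $(G^{\sigma_i})'\le H_i\le G^{\sigma_i}$ for some Frobenius maps $\sigma_i$. Since $P_i$ is perfect and $H_i\ne P_i$, the map $\sigma_i$ does not fix $P_i$ pointwise. The ultraproduct $\sigma$ of these maps is an automorphism of the abstract group $G(\mathbb K)$.

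The Zariski closure of $\{(x,\sigma x):x\in P^*\}$ is a subgroup of $G\times G$. It contains the diagonal, because $H^*$ is dense, and it contains an element off the diagonal. Since $G$ is simple, this closure is $G\times G$.

Put $e=g^{-1}\sigma(g)$. Every $y\in H^*g$ satisfies $\sigma(y)=ye$. So, for $x\in\mathcal C(H^*,g)\cap P^*$, the pair $(x,\sigma x)$ lies in the constructible set
$$Y=\{(x,x'):\ x'\in\mathcal C(C_G(x),e)\}.$$
For strongly regular $x$, the centralizer $C_G(x)$ has codimension at least $2r$. By Lemma 6(i), the fibre of $Y$ over $x$ is not dense. Hence $Y$ is not dense, and some polynomial $\Psi$, nonzero on $G\times G$, vanishes on $Y$.

For almost all $i$, the function $x\mapsto\Psi_i(x,\sigma_ix)$ is nonzero on $P_i$ and vanishes on $\mathcal C(H_i,g_i)$. Its right translates are polynomials of bounded degree in the entries of $x$ and $\sigma_ix$, so its complexity is bounded. This is the final contradiction. ∎

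#### Proof of Theorem 5

We first show that, for any generating pair and any admissible $H$,
$$\text{(E) and (N) imply }\ 1-\kappa\le Ce^{-cL}\ \text{ for every geodesic labelling,}\tag{1}$$
with constants depending only on $r,\eta,A$. Small groups are absorbed in $C$.

In the second alternative of Proposition 7, statement (1) follows from Lemma 1 and Proposition 3. In the first alternative, $H$ is a full point or hyperplane stabilizer and $\Gamma$ is complete. Fix $\beta\ne\omega$. In the matrix group $G$, some entry of $xt_\beta-t_\beta x$ is a nonzero function of $x\in P$ of bounded complexity. Apply Proposition 3 to it and average over $\beta$.

Now we use [5, Theorem 1.2 and the remark on words in §1]. There are $\eta,\delta>0$, depending only on $r$, such that the following hold with probability $1-O(|P|^{-\delta})$:

- the Cayley graph of $(a,b)$ has vertex expansion at least $\eta$;
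- any two non-commuting words of length at most $\delta\log|P|$ evaluate to a generating pair of $P$.

The first statement gives (E), by taking preimages in $P$. By the second, the short words that fall in a given proper subgroup commute pairwise. They therefore lie in a cyclic subgroup of $F_2$, and (N) holds with $A=3$. Finally, $n\ge|P|^{c_0}$ for some $c_0=c_0(r)>0$ [15]. So (1) applies with $L$ a fixed positive multiple of $\log|P|$. ∎

#### An explicit family

Statement (1) also applies to generators of small order, like those of the Atlas.

**Corollary 8.** *For a prime $p\ge5$, let $a,b\in L_2(p)$ be the images of $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $\begin{pmatrix}0&-1\\1&1\end{pmatrix}$, of orders $2$ and $3$. Then $\kappa\ge1-O(p^{-c})$ for every admissible $H$, every invariant graph and every geodesic labelling.*

*Proof.* Selberg's theorem gives (E), see [16]. For (N) we lift to the integers, as in [17]. By Dickson's classification, a proper subgroup $Q$ has a subgroup $Q_0$ of index at most $60$ that is triangular over $\mathbb F_{p^2}$.

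Let $\ell\le c\log p$ with $c$ small. Take $x,y\in\mathrm{PSL}_2(\mathbb Z)$ of length at most $2\ell$ that reduce into $Q_0$. Then $\operatorname{tr}[x,y]\equiv2\pmod p$, and the entries are so small that $\operatorname{tr}[x,y]=2$. Thus $x$ and $y$ share an eigenvector, and they commute because the modular group is discrete.

All such elements therefore lie in one cyclic subgroup of $\mathbb Z_2*\mathbb Z_3$, and there are $O(\ell)$ of them. Each coset of $Q_0$ in $Q$ consequently has $O(\ell)$ elements of length at most $\ell$. This is (N). ∎

### 3.3. Symplectic, unitary and orthogonal groups of large dimension

Let $V=\mathbb F^N$, where $\mathbb F=\mathbb F_q$, or $\mathbb F_{q^2}$ in the unitary case. Let $V$ carry an alternating, Hermitian or quadratic form whose associated form $B$ is nondegenerate and linear in its first variable. Let $I$ be the isometry group. Its subgroup $\tilde P=\mathrm{Sp}$, $\mathrm{SU}$ or $\Omega$ has index at most $|\mathbb F|^2$, and $P=\tilde P/Z(\tilde P)$. We draw $a,b$ in $\tilde P$ and evaluate all words there. The vector $v_0$ spans $\omega$.

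**Theorem 9.** *(a) Fix $q$, and let $P$ act on any orbit of points of the projective space of $V$. With probability tending to $1$ as $N\to\infty$, every invariant graph and every Schreier labelling satisfy $1-\kappa=O_q(N^{-1/2})$.*

*(b) Fix $\varepsilon>0$, and let $\Gamma$ be the collinearity graph of $W_{N-1}(q)$, with $q$ odd. The probability that some Schreier labelling has $\kappa<1-\varepsilon$ tends to $0$ as $N\to\infty$, uniformly in $q$.*

#### Short words have small kernels

We need one count:

**(O)** If $\dim W\le i\le N/2-4$ and $v\notin W$, then the orbit of $v$ under the pointwise stabilizer of $W$ in $I$ has at least $|\mathbb F|^{N-i-2}$ elements.

Indeed, by Witt's theorem the orbit consists of the vectors of $v+W^\perp$ that lie outside $W$ and have the same norm as $v$. The form has rank at least $8$ on $W^\perp$. The usual count of points on a quadric then shows that a proportion at least $7/(8|\mathbb F|)$ of $v+W^\perp$ has this norm. Removing $W$ leaves the stated number.

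The next lemma uses the trajectory method of Broder and Shamir [8], applied to classical groups in [9, 10].

**Lemma 10.** *Let $k,\ell\ge1$ and $k\ell\le N/2-4$. With probability at least $1-|\mathbb F|^{14k\ell-R}$, we have $\dim\ker f(w(a,b))\le R$ for all words $w\ne1$ of length at most $\ell$ and all polynomials $f\ne0$ of degree at most $k$.*

*Proof.* Fix $w$ and $f$. We may assume $w$ cyclically reduced. First draw $a,b$ in $I$. Follow a vector $u_0\ne0$ through the letters of $w^k$, obtaining $u_0,\dots,u_s$ with $s\le k\ell$. If $u_0f(w)=0$, these vectors are linearly dependent.

Suppose that $u_0,\dots,u_i$ have been revealed and are independent. As the word is reduced, the next letter is known only on a subspace spanned by some of $u_0,\dots,u_{i-1}$. By (O), the vector $u_{i+1}$ falls in the span of its predecessors with probability at most $|\mathbb F|^{2i+3-N}$.

Summing over $i$ and $u_0$ shows that $|\ker f(w)|$ has expectation at most $|\mathbb F|^{2k\ell+3}$. Conditioning on $a,b\in\tilde P$ costs a factor at most $|\mathbb F|^4$. Now apply Markov's inequality and sum over the at most $2\cdot3^\ell|\mathbb F|^{k+1}$ pairs $(w,f)$. ∎

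#### Proof of Theorem 9(a)

Put $\theta=|\mathbb F|^{-6}$. By (O) with $i=1$, every invariant graph has valency at least $\theta|V|$. In particular, $n\ge\theta|V|$.

Put $\delta=100/\sqrt N$ and $\ell=2\lceil2/\delta\rceil$, so that $\ell\le\sqrt N/20$ for large $N$. The conclusion of Lemma 10 with $k=6\ell$ and $R=N/2$ holds with probability at least $1-|\mathbb F|^{-N/4}$. Assume it.

Suppose that $1-\kappa\ge\delta/\theta$. Then at least $\delta n^2$ ordered pairs of labels commute. By Lemma 2(ii), the value $z$ of some nontrivial word of length at most $\ell$ commutes in $P$ with at least $\delta n/(4\cdot3^\ell)$ labels. Define
$$\Phi(v)=\big(B(vz^i,v)\big)_{1\le i\le3\ell}.$$
For such a label $y$ we have $yz=\lambda zy$ with $\lambda$ a scalar, so $\Phi(v_0y)=(\lambda^iB(v_0z^i,v_0))_i$. The distinct vectors $v_0y$ thus lie in at most $|\mathbb F|$ fibres of $\Phi$.

To bound a fibre, let $\chi$ be the canonical additive character of $\mathbb F$ and let $(c_i)\ne0$. By squaring and differencing, the mean of $\chi(\sum c_iB(vz^i,v))$ over $v$ has squared modulus at most the proportion of $V$ in the kernel of
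$$\sum_i(\bar c_iz^{-i}\pm c_iz^i).$$
The sign is minus in the alternating case, and the bar is trivial outside the unitary case. After multiplication by $z^{3\ell}$, this operator is a nonzero polynomial in $z$ of degree at most $6\ell$. So the proportion is at most $|\mathbb F|^{-N/2}$.

By Fourier inversion, each fibre has at most $(|\mathbb F|^{-3\ell}+|\mathbb F|^{-N/4})|V|$ elements. Therefore
$$\frac{\delta\theta}{4\cdot3^\ell}\le|\mathbb F|\,(8^{-\ell}+2^{-N/4}),$$
which is false for large $N$. ∎

#### Proof of Theorem 9(b)

By (a), we may assume $q$ larger than any constant depending on $\varepsilon$. All implied constants below depend only on $\varepsilon$. By Lemma 10 we may also assume:

**(K)** $\dim\ker f(w)\le\sqrt N$ for all nontrivial words $w$ of bounded length and all $f\ne0$ of degree at most $2$.

Suppose that $1-\kappa\ge\varepsilon$. Call two neighbours *compatible* if their labels commute in $P$. The valency is at least $n/(2q)$. For $\alpha\ne\alpha'$, the subspace $U=(\alpha+\alpha')^\perp$ has $\mu\le n/q^2$ points. By Cauchy–Schwarz, there are at least $\varepsilon^2n^2\mu/4$ triples $(\alpha,\beta,\alpha')$ in which $\beta$ is a compatible neighbour of both $\alpha$ and $\alpha'$.

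Call $(\alpha,\alpha')$ *linked* if the two points are distinct, neither is orthogonal to $\omega$, and they have at least $\varepsilon^2\mu/16$ common compatible neighbours. Unlinked pairs account for at most $(\varepsilon^2/16+2/q+o(1))n^2\mu$ triples. So there are at least $\varepsilon^2n^2/8$ linked pairs.

*A relation for linked pairs.* Write $Q_z(v)=B(vz,v)$ and $\partial z=z-z^{-1}$. The polar form of $Q_z$ is $B(u\,\partial z,v)$. Let $x,x'$ label a linked pair, and let $z\in\langle x,x'\rangle$. The label $y$ of a common compatible neighbour satisfies $yz=\pm zy$, so $Q_z(v_0y)=\pm Q_z(v_0)$. The quartic form
$$Q_x(v_0)^2Q_z^2-Q_z(v_0)^2Q_x^2$$
therefore vanishes on a proportion of $U$ exceeding $4/q$. It is then the zero polynomial on $U$, and so is one of its two quadratic factors. Since $Q_x(v_0)\ne0$ and $U$ has codimension $2$, polarization gives scalars $c_z$ with
$$\operatorname{rank}(\partial z-c_z\partial x)\le4\quad(z\in\langle x,x'\rangle),\qquad c_{x'}\ne0.\tag{2}$$

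*Case 1: some $\alpha$ has at least $\varepsilon^2n/16$ linked partners, and its label $x$ has $\operatorname{rank}\partial x\ge2\sqrt N$.* Put $J=\partial x$, and work modulo matrices of bounded rank. Note that $\partial(z^2)=\partial z\,(z+z^{-1})$.

By (2) for $z=x^2$, the matrix $J(x+x^{-1})$ is a multiple of $J$. Hence so is $J^3=J((x+x^{-1})^2-4)$. For a partner's label $x'$, (2) for $z=x'$ and $z=x'^2$ shows that $J(x'-x'^{-1})$ is a multiple of $J^2$, and that $J(x'+x'^{-1})$ is a multiple of $J$. As $q$ is odd, right multiplication by $x'^{\pm1}$ preserves the span of $J$ and $J^2$.

By Lemma 2(i), two partners have labels $x',x''$ such that $u=x'^{-1}x''$ is the value of a nontrivial word of bounded length. The matrices $J,Ju,Ju^2$ are then linearly dependent. So $Jf(u)$ has bounded rank for some $f\ne0$ of degree at most $2$. Thus $\dim\ker f(u)\ge2\sqrt N-O(1)$, contradicting (K).

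*Case 2: there is no such $\alpha$.* Then at least $\varepsilon^2n^2/16$ linked pairs have $\operatorname{rank}\partial x<2\sqrt N$. Write $\equiv$ for equality modulo rank $O(\sqrt N)$. For these pairs, (2) gives $x^2\equiv x'^2\equiv(xx')^2\equiv1$, and hence $xx'\equiv x'x$.

By Lemma 2(ii), there are a nontrivial word $w$ of bounded length and a set of labels $x$, of density bounded below, with $x^2\equiv1$ and $xw\equiv wx$. By Lemma 2(i), this set contains two labels $x$ and $xu$, with $u$ a nontrivial word of bounded length. Then $x^{-1}ux\equiv u^{-1}$ and $uw\equiv wu$.

By (K), the words $u$ and $w$ commute in $F_2$. So $u^i=w^j$ for some bounded nonzero $i,j$. Now $x$ both centralizes and inverts $u^i$ modulo $\equiv$. Hence $u^{2i}\equiv1$, contradicting (K). ∎

#### The geometry of multiple qudits

**Corollary 11.** *Let $\Gamma$ be the commutation graph of $\nu\ge2$ qudits of prime dimension $p$, that is, the collinearity graph of $W_{2\nu-1}(p)$. For a random generating pair of $S_{2\nu}(p)$, the minimum of $\kappa$ over all geodesic labellings tends to $1$ in probability as $p^\nu\to\infty$.*

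*Proof.* Fix $\varepsilon>0$. Theorem 9(a) for $p=2$ and Theorem 9(b) for odd $p$ give $\nu_0$ such that $\kappa\ge1-\varepsilon$ with probability at least $1-\varepsilon$ whenever $\nu\ge\nu_0$. For $\nu<\nu_0$ and large $p$, Theorem 5 applies. ∎

## 4. Conclusion

The large values of $\kappa$ tabulated in [1] are now matched by theorems for every family of Lie type as the field grows, for the subset geometries of the alternating groups, and for the whole range of multi-qudit polar spaces. The proofs rest on the tree structure of the coset representatives. The examples of Sec. 2.3 show that $\kappa$ is a property of the labelled dessin, since one geometry can give quite different values.

Several questions remain. Our bounds are asymptotic and do not estimate individual entries of the tables, including the sporadic ones. We have not treated the inadmissible subgroups of linear groups, or most representations of alternating groups and of classical groups of unbounded rank. We also do not know whether, in bounded rank, $\kappa\to1$ for *every* generating pair. Sec. 2.3 shows that this fails for the alternating groups.
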